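\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Non-analyticity along a symplectic manifold]
{Non-analyticity for sums of squares along an entire symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albano, Bove and Mughetti showed that a sum of squares with symplectic
Poisson strata need not be analytic hypoelliptic. This left the problem
of finding a finer stratification for which the sufficiency part of
Treves' conjecture is true. We prove that in dimensions five and higher
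there is none. On the five dimensional Heisenberg group, the operator
$$
P=\sum_{j=1}^2(X_j^2+Y_j^2)+(|z_2|^2-|z_1|^4)^2\partial_t^2
+|z_1|^{12}\partial_t^2
$$
has a two dimensional symplectic characteristic manifold, and analytic
hypoellipticity fails at \emph{every} point of it. This follows from a
necessary and sufficient condition for analytic and Gevrey
hypoellipticity in a class of torus invariant operators. We also
construct a bounded real algebraic domain in $\C^3$, strictly
pseudoconvex except along one transversal circle, for which local
analyticity in the $\overline\partial$-Neumann problem fails at every
point of that circle.
\end{abstract}
\maketitle

\section{Introduction and statement of theorems}

A sum of squares of real analytic vector fields satisfying the bracket
condition is hypoelliptic \cite{H1}, but need not be analytic
hypoelliptic \cite{BG}. Tartakoff \cite{Ta1} and Treves \cite{Tr1}
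proved analytic hypoellipticity when the characteristic set is a
symplectic manifold on which the principal symbol vanishes exactly to
second order. Treves \cite{Tr2} then stratified the characteristic set
by means of Poisson brackets, and conjectured that analytic
hypoellipticity holds if and only if all strata are symplectic. Positive
results with higher order vanishing are in \cite{GS}, \cite{Ok},
\cite{CH}.

Albano, Bove and Mughetti \cite{ABM} disproved the sufficiency in
dimension four; see also \cite{BM1}. The singular solutions in
\cite{ABM} oscillate in one exceptional codirection, which a finer
stratification could isolate. The question therefore became:
\begin{quote}
Can the characteristic variety of every analytic sum of squares
satisfying the bracket condition be stratified so that the operator is
analytic hypoelliptic wherever the strata are symplectic?
\end{quote}
See the introductions of \cite{ABM} and \cite{BC} and the survey
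\cite{BM2}. A class of monomial vector fields is treated in \cite{BM3}.

We show that the answer is no. Let $n\ge1$, $d\ge 2n$ and
$(x,t)\in\R^d\times\R$. Write $x'=(x_{2n+1},\dots,x_d)$,
$T=\partial/\partial t$, and for $1\le j\le n$,
\begin{gather*}
z_j=x_{2j-1}+ix_{2j},\qquad s_j=x_{2j-1}^2+x_{2j}^2,\\
X_j=\partial_{2j-1}+x_{2j}T,\qquad Y_j=\partial_{2j}-x_{2j-1}T.
\end{gather*}
Let
$$
P_0=\sum_{j=1}^n(X_j^2+Y_j^2)+\sum_{l>2n}(\partial_l^2+x_l^2T^2).
$$
The variables $x'$, which may be absent, serve only to reach all
dimensions. We denote the Gevrey classes by $G^\sigma$, so that
$G^1=C^\omega$. An operator $P$ is \emph{$G^\sigma$ hypoelliptic at a
point} if every distribution $u$ with $Pu\in G^\sigma$ near that point
is itself $G^\sigma$ near that point.

\begin{theorem}\label{T1}
Let $n=2$, $d\ge4$, and
\begin{equation}\tag{$*$}
P=P_0+(|z_2|^2-|z_1|^4)^2T^2+|z_1|^{12}T^2 .
\end{equation}
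The characteristic set of $P$ is the two dimensional symplectic manifold
$$\Sigma=\{(x,t;\xi,\tau):\ x=\xi=0,\ \tau\ne0\},$$
and its two components are the Poisson strata. Every point of $\Sigma$
lies in the analytic wave front set of some local solution of $Pu=0$.
For $1\le\sigma\le2$, $P$ is $G^\sigma$ hypoelliptic at a point of the
$t$-axis if and only if $\sigma\ge 6/5$.
\end{theorem}

\begin{corollary}
In any locally finite partition of $\Sigma$ into submanifolds, there is
an open symplectic stratum at every point of which $P$ fails to be
microlocally analytic hypoelliptic. If the strata are conic, there is an
open set $U\subset\R^{d+1}$ such that all strata over $U$ are symplectic
and $P$ is not analytic hypoelliptic in $U$.
\end{corollary}

Nothing is assumed here about how the partition is obtained from the
operator. Theorem \ref{T1} also shows that a statement announced in
Section 2 of the preprint version of \cite{ABM}, that the conjecture
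holds for a single symplectic stratum of dimension two, requires further
hypotheses. Our examples do not decide the question in dimensions below
five.

Theorem \ref{T1} comes from an exact criterion. Let
$q=(q_1,\dots,q_m)$ be real valued and analytic near $0\in\R^n$, and
suppose that $0$ is an isolated zero of $q$ in $[0,\infty)^n$. Set
\begin{equation}\tag{$*_q$}
P_q=P_0+\sum_{i=1}^m q_i(s)^2T^2,\qquad
E=\sum_{j=1}^n s_j\frac{\partial}{\partial s_j}.
\end{equation}
Near the $t$-axis all these operators have the same characteristic set
$\Sigma$ and the same Poisson strata.

\begin{theorem}\label{T2}
Let $1\le\sigma\le2$ and $\kappa=2/\sigma-1$. The following are
equivalent.
\begin{itemize}
\item[(a)] $|Eq(s)|\le C|q(s)|^\kappa$ for some $C$ and all small
$s\in[0,\infty)^n$.
\item[(b)] $P_q$ is $G^\sigma$ hypoelliptic at the origin.
\item[(c)] Every solution of $P_qu=0$ near the origin is $G^\sigma$ near
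the origin.
\end{itemize}
In particular $P_q$ is analytic hypoelliptic at the origin if and only
if $|Eq|\le C|q|$ for small $s\in[0,\infty)^n$.
\end{theorem}

The same phenomenon occurs in several complex variables. Christ and
Geller \cite{CG} and Francsics and Hanges \cite{FH} found off-diagonal
analytic singularities of Szeg\H o and Bergman kernels along complex
tangential curves of weakly pseudoconvex points. Derridj and Tartakoff
\cite{DT} proved local analyticity for certain domains whose weakly
pseudoconvex points form a transversal curve. For $(z_1,z_2,w)\in\C^3$
and $s_j=|z_j|^2$, let
\begin{equation}\label{dom}
\begin{gathered}
\rho=(4s_1s_2)^6+\tfrac1{16}(s_1-s_2)^4(s_1+s_2)^8+(2s_1)^{13},\\
\Omega=\{|w|^2+\rho<1\},\qquad \Gamma=\{z=0,\ |w|=1\}.
\end{gathered}
\end{equation}
The circle $\Gamma$ is transversal to the complex tangent space of
$\partial\Omega$, and the rotations of $w$ act transitively on it.

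\begin{theorem}\label{T3}
The domain $\Omega$ is bounded and pseudoconvex, has real analytic
boundary, and is strictly pseudoconvex off $\Gamma$. Its Bergman kernel
has no real analytic extension near any pair of distinct points of
$\Gamma$. For each $p\in\Gamma$ there is
$f\in C^\infty(\overline\Omega)$, vanishing near $p$, such that neither
the Bergman projection of $f$ nor $N\overline\partial f$ is analytic up
to the boundary at $p$. Here $N$ is the $\overline\partial$-Neumann
operator.
\end{theorem}

Both directions of Theorem \ref{T2} rest on dilating $x$ by the square
root of a complex frequency dual to $t$. This removes the frequency from
$P_0$, and what remains is measured by $Eq$. Complex dilation goes back
to Aguilar and Combes \cite{AC}. In our setting it is the Fourier side
of the technique in \cite{DT}, \cite{Ta2} of correcting a cutoff in $t$
by powers of a radial vector field, and it is related to the
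deformations in \cite{GS}. The use of complex frequencies to disprove
analyticity is classical \cite{BG}, \cite{Ch}, and the zeros of a
quartic exponential integral, which enter Theorem \ref{T3}, were used in
\cite{CG}. The new point is that two integer angular momenta can force
the frequency in $t$ itself to be slightly non-real, for solutions which
concentrate on the $t$-axis.

\section{The dilated operator and its {\it a priori} estimates}

For a complex vector $a$ we write $a^2=\sum a_i^2$, and $|a|$ for the
Hermitian norm. The real and complex balls of radius $r$ about $0$ are
$B_r\subset\R^d$ and $\tilde B_r\subset\C^d$. Norms without subscript
are $L^2$ norms. The radius $R\le1$ is small in terms of $q$, the
parameter $\lambda$ is large, and constants do not depend on $\lambda$.
We put
$$\gamma=1/\sigma=(1+\kappa)/2 .$$

Let $J_j=x_{2j-1}\partial_{2j}-x_{2j}\partial_{2j-1}$ and $J=\sum J_j$.
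For $\tau\in\C$ we have $P_q(e^{i\tau t}w(x))=-e^{i\tau t}L_\tau w$,
where
$$
L_\tau=-\Delta+2i\tau J+\tau^2\big(x^2+q(s)^2\big).
$$
For $|\tau-\lambda|\le3\lambda/4$ put $\omega=(\tau/\lambda)^{1/2}$ and
$$
H=-\lambda^{-1}\Delta+2iJ+\lambda x^2,\qquad
M_\tau=H+\tau\,q(\lambda s/\tau)^2 .
$$
For holomorphic $v$, the chain rule gives
\begin{equation}\label{dil}
L_\tau\big(v(\omega x)\big)=\tau\,(M_\tau v)(\omega x).
\end{equation}

Let
$\nabla_\lambda=\nabla+i\lambda(x_2,-x_1,\dots,x_{2n},-x_{2n-1},0,\dots,0)$.
The quadratic form of $H$ is
$$
Q(v)=\lambda^{-1}\|\nabla_\lambda v\|^2+\lambda\||x'|v\|^2 .
$$
We say that $v$ has \emph{type} $\alpha\in\Z^n$ if $J_jv=i\alpha_jv$ for
all $j$.

\begin{proposition}\label{osc}
We have $Q(v)\ge d\|v\|^2$. If all $\alpha_j\ge0$, the lowest eigenvalue
of $H$ on functions of type $\alpha$ in $L^2(\R^d)$ is $d$. It is
simple, with eigenfunction $z^\alpha e^{-\lambda x^2/2}$, and the other
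eigenvalues are at least $d+2$. For $v\in H^1_0(B_R)$ of type $\alpha$,
\begin{equation}\label{loc}
\lambda^{1/2}\big\||s-\alpha/\lambda|\,v\big\|\le R\,Q(v)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
On functions of type $\alpha$, $H$ is the harmonic oscillator
$-\lambda^{-1}\Delta+\lambda x^2$ minus $2\sum\alpha_j$. The oscillator
has eigenvalues $d+2k$, with eigenfunctions equal to
$e^{-\lambda x^2/2}$ times polynomials of degree $k$. A polynomial of
type $\alpha$ has degree at least $\sum|\alpha_j|$. When all
$\alpha_j\ge0$, only the multiples of $z^\alpha$ have exactly this
degree. This proves the spectral assertions. Finally \eqref{loc} follows
from
$$
x_{2j-1}(\nabla_\lambda v)_{2j}-x_{2j}(\nabla_\lambda v)_{2j-1}
=i(\alpha_j-\lambda s_j)v .
$$
\end{proof}

On short pieces of rays, $q$ behaves like a polynomial of bounded
degree.

\begin{lemma}\label{ray}
There are $r_0,\theta_0,C>0$ such that the functions
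$F(\zeta)=c\,q(e^{-\theta\zeta}s)$, with $c>0$, $|s|\le r_0$ and
$0<\theta\le\theta_0$, have these properties.
\begin{itemize}
\item[(i)] $\max_{|\zeta|\le1}|F|\le C\max_{-1\le\zeta\le1}|F|$.
\item[(ii)] A sequence of such functions which is bounded on the unit
disc, and for which $\theta\to0$, has a subsequence converging to a
polynomial locally uniformly on $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring of convergent power series is Noetherian. Hence
$E^kq=\sum_{j<k}a_jE^jq$ for some $k$ and some scalar functions $a_j$,
holomorphic and bounded near $0$. For small $r_0$ and
$|\zeta|\le1/\theta$, this gives
$$
F^{(k)}=\sum_{j<k}(-\theta)^{k-j}a_j(e^{-\theta\zeta}s)F^{(j)} .
$$
Let $F^\flat$ be the Taylor polynomial of $F$ at $0$ of degree $k-1$,
and let $K$ be the sum of the norms of its coefficients. On any fixed
disc, Gronwall's inequality bounds $F,\dots,F^{(k-1)}$ by $CK$. Thus
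$F^{(k)}$, and hence $F-F^\flat$, is $O(\theta K)$ there. Both claims
follow from the equivalence of norms on polynomials of degree less than
$k$.
\end{proof}

\begin{proposition}\label{apriori}
Assume {\rm(a)}. There is $c_0\in(0,1/12)$ such that
$$
\re(M_\tau v,v)\ge\tfrac12Q(v)\ge\|v\|^2,\qquad v\in H_0^1(B_R),
$$
whenever $|\re\tau-\lambda|\le2\lambda/3$ and
$|\im\tau|\le c_0\lambda^\gamma$.
\end{proposition}

\begin{proof}
Fix a small $s\in[0,\infty)^n$. For real $y$ with $|y|\le\theta_0$, let
$\mu(y)=(|q(e^ys)|^2+\lambda^{-1})^{1/2}$. Since
$\mu\ge\lambda^{-1/2}$, (a) gives
$$|\mu'|\le C\mu^\kappa\le C\lambda^{1-\gamma}\mu .$$
Hence $|q(e^ys)|\le C\mu(0)$ for real
$|y|\le\theta_0\lambda^{\gamma-1}$. By Lemma \ref{ray}(i) the same holds
for complex $y$ in this range. The Schwarz lemma then gives, for these
$y$,
\begin{equation}\label{schwarz}
|q(e^ys)-q(s)|\le C\lambda^{1-\gamma}|y|\,\big(|q(s)|+\lambda^{-1/2}\big).
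\end{equation}
Apply this at the point $\lambda s/|\tau|$ with $y=-i\arg\tau$, so that
$|y|\le3c_0\lambda^{\gamma-1}$. For small $c_0$ we obtain
$$
\tau^{1/2}q(\lambda s/\tau)=a+b,\qquad
a=|\tau|^{1/2}q(\lambda s/|\tau|)\in\R^m,\qquad |b|\le\tfrac18(|a|+1).
$$
Therefore $\re(a+b)^2\ge|a|^2-2|a||b|-|b|^2\ge-\frac12$. Since
$Q(v)\ge2\|v\|^2$, the estimate follows.
\end{proof}

To use \eqref{dil} we must continue solutions to complex $x$. The next
lemma does not assume (a).

\begin{lemma}\label{cont}
Given $R$, there are $r\in(0,R/2)$ and $C$ with the following property.
Suppose $|\tau-\lambda|\le3\lambda/4$, $g$ is holomorphic and bounded in
$\tilde B_R$, and $v\in H^1(B_R)$ solves $M_\tau v=g$. Then $v$ extends
holomorphically to $\tilde B_r$, and
$$
\sup_{B_r}|v|\le C\lambda^C\big(\|v\|+\sup_{B_R}|g|\big),\qquad
\sup_{\tilde B_r}|v|\le Ce^{C\lambda}\big(\|v\|+\sup_{\tilde B_R}|g|\big).
$$
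\end{lemma}

\begin{proof}
We have $\lambda M_\tau=-\Delta+2i\lambda J+\lambda^2a(x)$, with $a$
holomorphic and uniformly bounded in $\tilde B_R$. The first bound is
the interior elliptic estimate on balls of radius $1/\lambda$. For the
second, add two variables. The function
$\tilde v=e^{\lambda(y_1+iy_2)}v$ satisfies
$$
\big(-\Delta_x-K\Delta_y+2iJ\partial_{y_1}+a\,\partial_{y_1}^2\big)\tilde v
=\lambda e^{\lambda(y_1+iy_2)}g .
$$
For a large fixed $K$ these operators are uniformly strongly elliptic.
We use the analytic interior estimate for such equations (\cite{MN},
\cite[\S7.5]{H2}). It says that if the coefficients and the right side
are holomorphic and bounded in a complex ball, then a solution in the
real ball extends to a smaller complex ball, where it is bounded by a
constant times the sum of its $L^2$ norm and the supremum of the right
side. The smaller radius and the constant depend only on the ball, the
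ellipticity constant and the bounds for the coefficients. Setting $y=0$
proves the lemma.
\end{proof}

We combine this with the two constants theorem. If $v$ is holomorphic in
$\tilde B_r$, with $|v|\le A$ on $B_r$ and $|v|\le Ae^K$ on
$\tilde B_r$, where $K\ge0$, then
\begin{equation}\label{two}
|v(x)|\le A\,e^{CK|\im x|/r},\qquad x\in\tilde B_{r/2}.
\end{equation}
Indeed, apply the one variable theorem to
$\zeta\mapsto v(\re x+\zeta\im x/|\im x|)$ on the half disc
$|\zeta|<r/2$, $\im\zeta>0$.

\section{The localization in $t$ and the proof of regularity}

We prove that (a) implies (b). Let $P_qu=f$, with $f\in G^\sigma$ near
the origin. Then $u$ is smooth there by \cite{H1}. Fix $\delta>0$ so
that both statements hold near $\{|x|\le\delta,\ |t|\le2\delta\}$.

We use two facts about the Gevrey wave front set $WF_\sigma$. First,
$WF_\sigma(u)\subset\Sigma\cup WF_\sigma(f)$ near the origin
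\cite[Theorem 8.6.1]{H3}. Second, $(0,-\eta^0)\notin WF_\sigma(u)$ if,
for a cutoff $\chi$ equal to one near $0$,
\begin{equation}\label{fbi}
\Big|\int\chi(y)u(y)\,e^{i\lambda\eta\cdot y-\lambda(y-y_0)^2/2}\,dy\Big|
\le Ce^{-\lambda^\gamma/C}
\end{equation}
for large $\lambda$, uniformly for $(y_0,\eta)$ near $(0,\eta^0)$. This
is the FBI criterion; see \cite{Sj} for $\sigma=1$ and \cite{HM} in
general. Since $P_q$ is real, what we prove for $u$ also holds for
$\overline u$. It is therefore enough to prove \eqref{fbi} with
$y=(x,t)$, $y_0=(x_0,t_0)$ and $\eta=(\xi,\tau_0)$, where
$$
|x_0|\le\eps/4,\qquad|\xi|\le\eps,\qquad|t_0|\le\delta/2,\qquad
|\tau_0-1|\le1/4 .
$$
Fix $R$, and let $r$ be as in Lemma \ref{cont}. The numbers
$\eps<\min(\delta/2,r/12)$ and $c<c_0$ will be chosen below.

\subsection{The solution at a complex frequency}
Let
$$g(x)=e^{i\lambda\xi\cdot x-\lambda(x-x_0)^2/2},$$
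and let $|\re\tau-\lambda|\le\lambda/2$, $|\im\tau|\le c\lambda^\gamma$.
By Proposition \ref{apriori} there is a unique $v_\tau\in H^1_0(B_R)$
with
$$M_\tau v_\tau=\tau^{-1}g(x/\omega).$$
It depends holomorphically on $\tau$, and its norm is at most that of
the right side. Note that $|\omega^{\pm1}|\le2$ and
$|\im\omega^{\pm1}|\le C|\im\tau|/\lambda$. So
$|g(x/\omega)|\le e^{C\lambda}$ on $\tilde B_R$, while on $B_R$
$$
\log|g(x/\omega)|\le\lambda\eps|\im\omega^{-1}|+\lambda|\im\omega^{-1}|^2
\le C(\eps+c)|\im\tau| .
$$
By Lemma \ref{cont} we may define $w_\tau(x)=v_\tau(\omega x)$ on
$B_{3\eps}$, and \eqref{dil} gives $L_\tau w_\tau=g$. The extensions of
the $v_\tau$ are bounded locally uniformly in $\tau$. By Morera's
theorem and uniqueness of continuation, $w_\tau(x)$ is holomorphic in
$\tau$. From Lemma \ref{cont} and \eqref{two},
\begin{equation}\label{w1}
|w_\tau(x)|\le C\lambda^Ce^{C_1(\eps+c)|\im\tau|},\qquad x\in B_{3\eps},
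\end{equation}
where $C_1$ is independent of $\eps$ and $c$. We now fix $\eps$ and $c$
so that
\begin{equation}\label{choice}
C_1(\eps+c)+c/2\le\delta/4 .
\end{equation}

For real $\tau$ we also have the Agmon estimate
\begin{equation}\label{w2}
\|w_\tau\|_{L^2(\eps\le|x|\le2\eps)}\le Ce^{-\lambda/C}.
\end{equation}
To prove it, take a smooth $\varphi$ with $0\le\varphi\le1$, supported
in $\eps/2<|x|<3\eps$ and equal to one for $\eps\le|x|\le2\eps$. Put
$\psi=e^{\beta\lambda\varphi}-1$. Integration by parts gives
$$
\re(g,\psi^2w_\tau)=\|\nabla_\tau(\psi w_\tau)\|^2
+\int\big(\tau^2(|x'|^2+|q|^2)\psi^2-|\nabla\psi|^2\big)|w_\tau|^2 .
$$
On the support of $\varphi$, the function $|x'|^2+|q|^2$ has a positive
lower bound and $|g|\le e^{-\lambda\eps^2/32}$. Also
$|\nabla\psi|\le C\beta\lambda(\psi+1)$. For small $\beta>0$ it follows
that $\|\psi w_\tau\|\le C(1+\|w_\tau\|_{L^2(B_{3\eps})})$. With
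\eqref{w1} this proves \eqref{w2}.

\subsection{The superposition of frequencies}
Set
$$
W(x,t)=(2\pi\lambda)^{-1/2}\int_{\lambda/2}^{3\lambda/2}
e^{i\tau(t-t_0)-(\tau-\lambda\tau_0)^2/(2\lambda)}\,w_\tau(x)\,d\tau .
$$
Since $L_\tau w_\tau=g$,
\begin{equation}\label{PW}
-P_qW=g(x)\,e^{i\lambda\tau_0(t-t_0)-\lambda(t-t_0)^2/2}+O(e^{-\lambda/C}).
\end{equation}
For $\delta\le|t|\le2\delta$, replace the interval of integration by the
other three sides of the rectangle reaching to
$\im\tau=\pm c\lambda^\gamma$, with the sign of $t$. By \eqref{w1} and
\eqref{choice}, the integrand is at most
$$
C\lambda^C\exp\Big(-\frac\delta4|\im\tau|
-\frac{(\re\tau-\lambda\tau_0)^2}{2\lambda}\Big).
$$
Hence
\begin{equation}\label{W}
|W(x,t)|\le Ce^{-\lambda^\gamma/C},\qquad |x|\le2\eps,\quad
\delta\le|t|\le2\delta .
\end{equation}

Let $\chi=\chi_0(x)\chi_k(t)$. Here $\chi_0\in C_0^\infty(B_{2\eps})$
equals one on $B_\eps$. The function
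$\chi_k\in C_0^\infty(-2\delta,2\delta)$ is an Ehrenpreis cutoff: it
equals one on $[-\delta,\delta]$, and $|\chi_k^{(j)}|\le(Ck)^j$ for
$j\le k$. As $P_q$ is its own transpose,
$$
\int\chi u\,P_qW=\int\chi f\,W+\int([P_q,\chi]u)\,W .
$$
For $\lambda/2\le\tau\le3\lambda/2$, integrating by parts $k$ times gives
$$\Big|\int\chi f e^{i\tau t}dt\Big|\le C(Ck^\sigma/\lambda)^k.$$
Take $k$ to be the integer part of a small multiple of $\lambda^\gamma$.
By \eqref{w1}, the first integral on the right is then
$O(e^{-\lambda^\gamma/C})$. So is the second, by \eqref{w2} and
\eqref{W}, because $[P_q,\chi]u=O(k^2)$ vanishes for $|x|<\eps$,
$|t|<\delta$. Now \eqref{PW} gives \eqref{fbi} for this $\chi$.
Replacing $\chi$ by a fixed cutoff costs $O(e^{-\lambda/C})$, because of
the Gaussian factor. This proves (b), which trivially implies (c).

\section{The construction of singular solutions}

We assume that (a) fails, so that $\kappa>0$, and show that (c) fails.
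The frequencies we find are close to roots of
$d+\tau\,q(\alpha/\tau)^2=0$, with $\alpha\in\Z^n$.

\subsection{The choice of scales}
There are $s^\nu\to0$ in $[0,\infty)^n$ with
$$A_\nu:=|Eq(s^\nu)|>\nu|q(s^\nu)|^\kappa .$$
We mostly suppress the index $\nu$, and all limits are taken as
$\nu\to\infty$. Put $h=(A_\nu/\sqrt\nu)^{1/\kappa}$ and
$\lambda=h^{-2}$. Then $\lambda\to\infty$ and $q(s^\nu)/h\to0$.

The quantity
$$\max_{|\zeta|\le1}|q(e^{-\theta\zeta}s^\nu)-q(s^\nu)|$$
is continuous in $\theta$ and vanishes at $\theta=0$. By Cauchy's
inequality it is at least $\theta A_\nu$. We can therefore choose
$\theta$ for which it equals $h$, with
$0<\theta\le h/A_\nu=h^{1-\kappa}/\sqrt\nu$. Thus
\begin{equation}\label{theta}
\theta\to0,\qquad\lambda\theta=o(\lambda^\gamma).
\end{equation}
By Lemma \ref{ray}(ii), along a subsequence,
\begin{equation}\label{F}
\lambda^{1/2}q(e^{-\theta\zeta}s^\nu)\longrightarrow F(\zeta)
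\end{equation}
locally uniformly on $\C$. Here $F$ is a polynomial with coefficients in
$\R^m$, $F(0)=0$ and $\max_{|\zeta|\le1}|F|=1$. Because the coefficients
are real, the scalar polynomial
$$G(\zeta)=d+F(\zeta)^2$$
is not constant. Fix a closed disc $D$, centered at a zero of $G$, such
that $0<|G|\le1$ on $\partial D$.

\subsection{The nonlinear eigenvalue}

\begin{proposition}\label{eig}
If $R$ is small enough, then for all large $\nu$ there are $\zeta\in D$
and $v\in H^1_0(B_R)$ such that, with $\tau=\lambda e^{\theta\zeta}$,
$$M_\tau v=0\ \text{ in }B_R,\qquad 1\le\|v\|\le2 .$$
Moreover $\|v\|_{L^2(B_R\setminus B_{r'})}\to0$ for each $r'>0$.
\end{proposition}

\begin{proof}
Let $\alpha_j=\lfloor\lambda s_j^\nu\rfloor$. Let $\mathcal H$ be the
space of functions of type $\alpha$ in $H^1_0(B_R)$, with norm
$Q^{1/2}$. In this proof constants are independent of $R$, and $\nu$ is
large in terms of $R$. By \eqref{loc},
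\begin{equation}\label{loc2}
\lambda^{1/2}\big\||s-s^\nu|v\big\|\le2R\,Q(v)^{1/2},\qquad v\in\mathcal H .
\end{equation}
By \eqref{F} and the Lipschitz continuity of $q$, uniformly for
$\zeta\in D$,
$$
\tau^{1/2}q(\lambda s/\tau)=F(\zeta)+b,\qquad
|b|\le o(1)+C\lambda^{1/2}|s-s^\nu| .
$$
Thus $M_\tau=H-d+G(\zeta)+V_\zeta$, where $V_\zeta=2F\cdot b+b^2$. By
\eqref{loc2},
\begin{equation}\label{V}
|(V_\zeta v_1,v_2)|\le CR\,Q(v_1)^{1/2}Q(v_2)^{1/2},\qquad
v_1,v_2\in\mathcal H .
\end{equation}

Let $\mu$ be the lowest eigenvalue of $Q$ on $\mathcal H$, with
eigenfunction $e$, $\|e\|=1$. Let $e^\perp$ be its orthogonal complement
in $\mathcal H$. By Proposition \ref{osc} and the min-max principle,
$\mu\ge d$, and $Q(v)\ge(d+2)\|v\|^2$ on $e^\perp$. In fact $\mu\to d$.
To see this, let $e_0$ be $z^\alpha e^{-\lambda x^2/2}$ normalized in
$L^2(\R^d)$, and let $\chi\in C_0^\infty(B_R)$ be real, radial and equal
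to one near $0$. Then
$$
\int|x|^2|e_0|^2=\frac{\sum\alpha_j+d/2}{\lambda}\to0,\qquad
Q(\chi e_0)=d\|\chi e_0\|^2+\lambda^{-1}\||\nabla\chi|e_0\|^2 .
$$
So $\|\chi e_0\|\to1$ and $Q(\chi e_0)\to d$.

For $v\in e^\perp$ and $\zeta\in D$,
$$
\re(M_\tau v,v)\ge Q(v)-(d+1)\|v\|^2-CR\,Q(v)
\ge\Big(\frac1{d+2}-CR\Big)Q(v).
$$
Also $(M_\tau e,v)=(V_\zeta e,v)$ for such $v$. For small $R$, the
Lax--Milgram lemma gives $e_\zeta\in e^\perp$, holomorphic in $\zeta$,
such that
$$
(M_\tau(e+e_\zeta),v)=0\quad\text{for all }v\in e^\perp,\qquad
Q(e_\zeta)^{1/2}\le CR .
$$
The remaining component is a holomorphic function of $\zeta$, and by
\eqref{V},
$$(M_\tau(e+e_\zeta),e)=G(\zeta)+\mu-d+O(R).$$
Fix $R$ so small that the last term is less than
$\frac12\min_{\partial D}|G|$ and $\|e_\zeta\|\le1$. By Rouch\'e's
theorem this component vanishes at some $\zeta\in D$.

For that $\zeta$ let $v=e+e_\zeta$. Then $(M_\tau v,v_2)=0$ for all
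$v_2\in\mathcal H$. Since $M_\tau$ preserves types, $M_\tau v=0$ in
$B_R$. Finally $Q(v)$ is bounded, so \eqref{loc2} and the definition of
$Q$ give $\||s|v\|+\||x'|v\|\to0$. This proves the last assertion.
\end{proof}

\subsection{The end of the proof of Theorem \ref{T2}}
Take $v$ and $\tau$ from Proposition \ref{eig}. Then
$\omega=1+O(\theta)$ and $\im\tau=O(\lambda\theta)$. By Lemma
\ref{cont}, $w(x)=v(\omega x)$ is holomorphic in $\tilde B_{r/2}$ and
bounded there by $e^{C\lambda}$. By \eqref{two},
$|w|\le C\lambda^Ce^{C\lambda\theta}$ on $B_{r/4}$. In view of
\eqref{dil} and \eqref{theta}, the functions $u_\nu=e^{i\tau t}w(x)$
satisfy
\begin{equation}\label{unu}
P_qu_\nu=0\ \text{ in }U=B_{r/4}\times(-1,1),\qquad
\sup_U|u_\nu|\le e^{o(\lambda^\gamma)} .
\end{equation}

Suppose that (c) holds. The bounded continuous solutions of $P_qu=0$ in
$U$ form a Banach space. It embeds continuously in $C^\infty(U)$, by
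\cite{H1} and the closed graph theorem. By (c) it is the union, over
large integers $j$, of the closed, convex, symmetric sets
$$
\{u:\ |T^ku(x,0)|\le j^{k+1}k^{\sigma k}\text{ for }|x|\le1/j,\ k\ge1\}.
$$
Baire's theorem gives $r_1\in(0,r/4)$ and $C$ such that all these
solutions satisfy
$$
|T^ku(x,0)|\le C^{k+1}k^{\sigma k}\sup_U|u|,\qquad|x|\le r_1,\quad k\ge1 .
$$
Apply this to $u_\nu$, for which $T^ku_\nu(x,0)=\tau^kw(x)$, with $k$
the integer part of a small multiple of $\lambda^\gamma$. By
\eqref{unu}, $|w|\le e^{-\lambda^\gamma/C}$ on $B_{r_1}$. Now
\eqref{two}, applied to $w$ in $\tilde B_{r_1}$, gives
$$
|v(x)|=|w(x/\omega)|\le e^{-\lambda^\gamma/C+C\lambda\theta}\to0
\qquad\text{uniformly on }B_{r_1/4}.
$$
This contradicts Proposition \ref{eig}, and Theorem \ref{T2} is proved.
\qed

\subsection{The proof of Theorem \ref{T1} and its corollary}
The operator $(*)$ is $P_q$ with $q=(s_2-s_1^2,\ s_1^3)$. At a
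characteristic point $\tau\ne0$, since otherwise $\xi=0$ as well. Hence
$q(s)=0$ and $x'=0$, so that $x=0$ and then $\xi=0$. The symplectic form
restricts to $d\tau\wedge dt$ on $\Sigma$, and $[X_1,Y_1]=-2T$ is
elliptic there. This identifies the Poisson strata. Next,
$$Eq=(q_1-s_1^2,\ 3q_2).$$
Thus $|Eq|\le C|q|^{2/3}$ near $0$, while $|Eq|\ge s_1^2=|q|^{2/3}$ on
the curve $s_2=s_1^2$. So (a) holds exactly when $\kappa\le2/3$, that
is, when $\sigma\ge6/5$.

By Theorem \ref{T2} there is a solution of $Pu=0$ which is not analytic
at the origin, and we may take it real. Its analytic wave front set is
contained in $\Sigma$ and is symmetric in the fibers. It therefore
contains both rays of $\Sigma$ over the origin. Translation in $t$
completes the proof of Theorem \ref{T1}.

In a locally finite partition of $\Sigma$ into submanifolds, the strata
of dimension less than two have nowhere dense union. The other strata
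are open in $\Sigma$, hence symplectic. If the strata are conic, the
projection of that union is nowhere dense in the $t$-axis. We then take
for $U$ a small ball, centered on the axis, which misses the projection.
\qed

\begin{remark}
For $q=(s_2-s_1^a,s_1^b)$ with $2\le a<b$, the same computation gives
the threshold $2b/(a+b)$. So every rational number in $(1,2)$ occurs.
\end{remark}

\begin{remark}
For $q=(s_2-s_1,s_1^3)$ the operator $P_q$ is analytic hypoelliptic,
while for $q=(s_2-s_1-s_1^2,s_1^3)$ its threshold is $6/5$. Yet the
substitution $z_1\mapsto z_1\sqrt{1+|z_1|^2}$ carries the first ideal to
the second. Thus the analytic type of the singularity of $q$ does not
determine the regularity either.
\end{remark}

\section{The Bergman kernel and the $\overline\partial$-Neumann problem}

We now prove Theorem \ref{T3}. The notation of this section is
independent of Sections 2--4.

\subsection{The domain}
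Let $\rho_0$ be the sum of the first two terms of $\rho$ in \eqref{dom}.
It is homogeneous, and positive for $z\ne0$. Hence $\Omega$ is bounded,
and the radial derivative of $|w|^2+\rho$ is positive on
$\partial\Omega$.

For $z_1z_2\ne0$ write $2s_1=re^u$ and $2s_2=re^{-u}$. Then
$$
\rho_0=r^{12}e^{\varphi(u)},\qquad
\varphi=\log(1+e^\psi),\qquad e^{\psi}=\tfrac1{16}\sinh^4u\cosh^8u .
$$
For $u\ne0$, $\varphi''$ has the sign of $(1+e^\psi)\psi''+(\psi')^2$,
where
$$
\psi'=4\coth u+8\tanh u,\qquad \psi''=8\cosh^{-2}u-4\sinh^{-2}u .
$$
If $\sinh^2u\ge1$, then $\psi''\ge0$. If $0<\sinh^2u\le1$, then
$e^\psi\le1$ and the expression is at least $8\sinh^{-2}u$. Thus
$\varphi''>0$ for $u\ne0$.

The variables $(\log r,u)$ are affine functions of
$(\log|z_1|,\log|z_2|)$. In these variables the Hessian of $\rho$ is
$$
\rho_0\big((12\,d\log r+\varphi'du)^2+\varphi''du^2\big)
+169(2s_1)^{13}(d\log r+du)^2 .
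$$
This is positive definite, also at $u=0$. Where $z_2=0\ne z_1$, the
complex Hessian of $\rho$ is diagonal, with entries
$\partial_{s_1}(s_1\partial_{s_1}\rho)>0$ and
$\partial_{s_2}\rho=s_1^{11}/4$. The case $z_1=0\ne z_2$ is similar. So
$\rho$ is strictly plurisubharmonic for $z\ne0$, which proves the first
assertion of the theorem.

\subsection{The zeros of the moments}
For $\re\tau>0$ let
$$I_\alpha(\tau)=\int_{s_1,s_2>0,\ \rho<1}s^\alpha(1-\rho)^\tau\,ds .$$
The monomials $z^\alpha w^{k-1}$ are an orthogonal basis of the Bergman
space, with squared norms $\pi^3I_\alpha(k)/k$. For large even $\nu$ put
$$
\ell=\nu^8,\qquad
\alpha=\big(6\ell+\tfrac{13}2\nu^3-1,\ 6\ell-\tfrac{13}2\nu^3-1\big),
$$
$$
\lambda=\nu^{68},\qquad\Theta=\nu^{67},\qquad\tau=\lambda+\Theta\zeta .
$$

\begin{proposition}\label{mom}
On each compact set of $\zeta\in\C$, for large $\nu$, we have
$I_\alpha(\tau)=C_\nu(\zeta)A_\nu(\zeta)$ with holomorphic factors such
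that, uniformly, $\log|C_\nu|=o(\Theta)$ and
$$
A_\nu(\zeta)\longrightarrow
A(\zeta)=\sqrt{2\pi}\int_\R e^{-U^4/16+13\zeta U/12}\,dU .
$$
The function $A$ has a zero $\zeta_0$ with $\im\zeta_0>0$.
\end{proposition}

\begin{proof}
We have $\varphi=u^4/16+O(u^6)$ near $0$, $\varphi=12|u|+O(1)$ on $\R$,
and $\varphi\ge C^{-1}\min(u^4,|u|)$. Hence $g=e^{13u-13\varphi/12}$ is
bounded, and $g=1+13u+O(u^2)$. In the variables $y=\rho_0$ and $u$,
$$
I_\alpha(\tau)=\frac{2^{-12\ell}}6\int_\R e^{13\nu^3u-\ell\varphi(u)}
\int_0^1y^{\ell-1}\big(1-y-y^{13/12}g(u)\big)_+^\tau\,dy\,du .
$$
Fix a small $\eps>0$. Replace $[0,\eps]$ in the inner integral by the
segments from $0$ to $\eps\lambda/\tau$ and from there to $\eps$. On the
second segment $y=\eps+O(1/\nu)$. There, and for real $y\ge\eps$, the
last factor is $O(e^{-\lambda/C})$. Since
$\int e^{13\nu^3u-\ell\varphi}du\le e^{C\ell}$, these parts contribute
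$O(e^{-\lambda/C})$.

On the first segment put $y=\ell v/\tau$, $0<v<\eps\nu^{60}$, and let
$$m=\ell(\ell/\tau)^{1/12}=\nu^3-\nu^2\zeta/12+O(\nu).$$
Expanding the logarithm of the last factor gives
$$
I_\alpha(\tau)=C_\nu\,\nu^6\iint e^{\Phi_1+\Phi_2}\,dv\,du+O(e^{-\lambda/C}),
\qquad C_\nu=\frac{2^{-12\ell}}{6\nu^6}\Big(\frac\ell\tau\Big)^\ell e^{-\ell-m},
$$
where
\begin{align*}
\Phi_1&=-\ell\varphi(u)+13(\nu^3-m)u-m(g-1-13u),\\
\Phi_2&=-\ell(v-1)+(\ell-1)\log v-m(v^{13/12}-1)g+O(\nu^{-52}v^2).
\end{align*}
Clearly $\log|C_\nu|=O(\ell\log\nu)=o(\Theta)$. Substitute $u=U/\nu^2$
and $v=1+V/\nu^4$, which absorbs the factor $\nu^6$. For fixed $U$ and
$V$,
$$\Phi_1\to-U^4/16+13\zeta U/12,\qquad\Phi_2\to-V^2/2 .$$

It remains to dominate the integrand. For $|u|\le1$ we have
$\re\Phi_1\le C-U^4/C$. For $|u|\ge1$ we have
$\re\Phi_1\le-\ell|u|/C+C\nu^3|u|\le-|U|$. For $v\le2$, the inequality
$v-1-\log v\ge(v-1)^2/4$ gives $\re\Phi_2\le C-V^2/C$. For
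$2\le v\le\eps\nu^{60}$, the last two terms of $\Phi_2$ are
$O(\eps^{1/12}\ell v)$, while $v-1-\log v\ge v/7$. So
$\re\Phi_2\le-|V|$ there if $\eps$ is small. The integrand is thus at
most $Ce^{-|U|-|V|}$, and $A_\nu=I_\alpha/C_\nu$ converges to $A$
locally uniformly.

The entire function $A$ is even, nonconstant and of order at most $4/3$.
If it had no zeros, Hadamard's theorem would make it the exponential of
an affine function, which is impossible. It is positive on $\R$, so by
evenness it has a zero in the upper half plane.
\end{proof}

\subsection{The singularities of the kernel}
Let $K$ be the Bergman kernel. For small $\eta>0$, the point
$p_\eta=(\eta,\eta,e^{-\eta})$ lies in $\Omega$, at distance at least
$\eta/C$ from the boundary.

\begin{proposition}\label{noext}
Let $0<t_0<2\pi$. There is no ball centered at $(0,0,e^{it_0})$ to which
the functions $K(\cdot,p_\eta)$, for all small $\eta$, extend
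holomorphically with a bound $C\eta^{-C}$.
\end{proposition}

\begin{proof}
Suppose there is one. With the parameters above, take $\eta=1/\lambda$
and
$$
a(\tau)=\frac{\tau e^{-\eta\tau}}{I_\alpha(\tau)},\qquad
F(w)=\sum_{k\ge1}a(k)w^k
=\frac{\pi^3e^{-\eta}\,w}{\eta^{\alpha_1+\alpha_2}\,\alpha!}\,
\partial_z^\alpha K\big((0,w),p_\eta\big).
$$
Integration over a square $[c/k,2c/k]^2$ with $c$ small gives
$I_\alpha(k)\ge\frac12(c/k)^{12\ell}$. Hence
\begin{equation}\label{sum}
\sum_{k\ge1}a(k)\le e^{O(\ell\log\nu)}=e^{o(\Theta)} .
\end{equation}
So $F(e^{i(t_0+t)})$ is bounded by $e^{o(\Theta)}$ for real $t$. By our
supposition and Cauchy's inequalities, it extends holomorphically, with
the same type of bound, to a disc $|t|<2\delta$ independent of $\nu$.

Let $t_*=\min(t_0,2\pi-t_0)$, $b=2\pi|\zeta_0|+2$ and $Y=(b+2)/t_*$.
Note that $Y>|\zeta_0|$. Choose $\beta>0$, and then an integer
$X>|\zeta_0|$, so that
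$$
\beta Y^2\le1,\qquad \delta^2/(8\beta)\ge b+1,\qquad\beta X^2\ge b+2 .
$$
Take a disc about $0$ of radius greater than $X+Y+1$, on whose boundary
$A\ne0$. By Hurwitz's theorem and the maximum principle, in this disc
$$A_\nu(\zeta)=(\zeta-\zeta_\nu)\,\pi_\nu(\zeta)\,h_\nu(\zeta).$$
Here $\zeta_\nu\to\zeta_0$, $\pi_\nu$ is a monic polynomial of fixed
degree with roots in the disc, and $h_\nu$ and $1/h_\nu$ are holomorphic
and uniformly bounded. Put
$$
\Psi(\tau)=\pi_\nu(\zeta)e^{-\beta\Theta\zeta^2},\qquad
S=\sum_{k\ge1}a(k)\Psi(k)e^{ikt_0}.
$$
We estimate $S$ in two ways.

First, by Fourier inversion,
$$
S=\int_\R F(e^{i(t_0+t)})\,\tilde\pi_\nu(t)\,
e^{-i\lambda t-\Theta t^2/(4\beta)}\,dt,
$$
where $\tilde\pi_\nu$ is a polynomial of fixed degree with coefficients
$O(\Theta^{1/2})$. Replace $[-\delta,\delta]$ by the polygonal path
through $-\delta-i\delta/2$ and $\delta-i\delta/2$. On its horizontal
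side the integrand is at most $e^{-\lambda\delta/2+O(\Theta)}$, and
$\lambda/\Theta\to\infty$. On the rest of the contour, $\im t\le0$ and
$\re t^2\ge3\delta^2/4$. Hence, for large $\nu$,
\begin{equation}\label{upper}
|S|\le e^{-\Theta\delta^2/(8\beta)}\le e^{-(b+1)\Theta}.
\end{equation}

Second, apply the residue theorem to
$$
\frac{a(\tau)\Psi(\tau)e^{i\tau t_0}}{e^{2\pi i\tau}-1}
=\frac{\tau e^{-\eta\tau}e^{-\beta\Theta\zeta^2}}
{C_\nu h_\nu\,(\zeta-\zeta_\nu)}\cdot
\frac{e^{i\tau t_0}}{e^{2\pi i\tau}-1}
$$
on the rectangle $|\re\tau-\lambda|\le X\Theta+\frac12$,
$|\im\tau|\le Y\Theta$. On the boundary the last fraction is
$O(e^{-t_*|\im\tau|})$. By the choice of $X$, $Y$ and $\beta$, the
boundary integral is therefore at most $e^{-(b+1-o(1))\Theta}$. The
residues at the integers add up to $S/(2\pi i)$, apart from the terms
with $|k-\lambda|>X\Theta$. By \eqref{sum} those terms obey the same
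bound. There is exactly one other pole, at $\zeta=\zeta_\nu$, and its
residue has modulus
$$
\exp\big(-\Theta(t_0\im\zeta_0+\beta\re\zeta_0^2+o(1))\big)\ge e^{-b\Theta}.
$$
Thus $|S|\ge e^{-b\Theta}$ for large $\nu$, contradicting \eqref{upper}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Let $p\ne p'$ be points of $\Gamma$. After a rotation, $p'=(0,0,1)$ and
$p=(0,0,e^{it_0})$. A real analytic extension of $K$ near $(p,p')$ would
be locally bounded and holomorphic in the first variable. Since
$p_\eta\to p'$, this is excluded by Proposition \ref{noext}.

Let $\mathcal B$ be the Bergman projection. Let $\mathcal F$ be the
Fr\'echet space of those $f\in C^\infty(\overline\Omega)$ which are
supported in a fixed closed ball about $p'$ not containing $p$. Suppose
that $\mathcal Bf$ extends holomorphically past $p$ for every
$f\in\mathcal F$. The set of $f$ for which $\mathcal Bf$ extends to the
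ball of radius $1/j$ about $p$, with bound $j$, is convex and symmetric.
It is closed by Montel's theorem. By Baire's theorem there are $C$, $k$
and a fixed ball about $p$ to which every $\mathcal Bf$ extends, with
bound $C\|f\|_{C^k}$.

By the mean value property, $K(\cdot,p_\eta)=\mathcal Bf_\eta$, where
$f_\eta$ is a radial bump function of integral one, centered at $p_\eta$
and of radius comparable to $\eta$. Since
$\|f_\eta\|_{C^k}\le C\eta^{-6-k}$, this again contradicts Proposition
\ref{noext}.

So for some $f\in\mathcal F$, the function $\mathcal Bf$ is not analytic
up to the boundary at $p$. By Kohn's formula
$\mathcal Bf=f-\overline\partial^*N\overline\partial f$, neither is
$N\overline\partial f$.
\end{proof}

\end{document}
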